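\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}\newcommand{\AAA}{\mathbb A}
\newcommand{\J}{\mathfrak J}\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\lambda}\newcommand{\bla}{{\boldsymbol\lambda}}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Koecher-Maass series with arbitrary twists]{Koecher-Maass series with
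arbitrary twists and Gr\"ossencharacters of the Ikeda type lift for $E_{7,3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We evaluate the Koecher-Maass series of the Ikeda type lift for $E_{7,3}$
twisted by any periodic function, with or without a Hecke-Maass cusp form on
$E_{6,2}$ as Gr\"ossencharacter. The answer is an explicit finite combination of
Rankin-Selberg $L$-functions for $GL_2\times GL_3$. It includes the series of the
first kind for every Dirichlet character, and implies the algebraicity of special
values.
\end{abstract}
\maketitle

\section{Introduction}

Let $\J$ be the exceptional Jordan algebra over $\ZZ$ formed with the integral
Cayley numbers $\mathfrak o$, and $\Omega\subset\J(\RR)$ its cone of positive
elements. Let $\M$ be the group scheme of linear maps $g$ with
$\det(gT)=\nu(g)\det T$ for a unit $\nu(g)$. The kernel $\M'$ of $\nu$ is of type
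$E_{6,2}$. Let $\Gamma_N$ be the principal congruence subgroup of level $N$ in
$\Gamma_1=\M'(\ZZ)$, and $\epsilon_N(T)$ the order of the stabilizer of
$T\in\Omega$ in $\Gamma_N$. By a \emph{Gr\"ossencharacter} we mean either $u=1$,
or a cusp form $u$ on $\Gamma_1\backslash\Omega/\RR_{>0}$ which is an
eigenfunction of all invariant differential operators and all Hecke operators.

For a cusp form $F(Z)=\sum a_F(T)\mathbf e((T,Z))$ of level one on the exceptional
domain and a function $\Phi$ on $\J(\ZZ/N\ZZ)$, put, for large $\re s$,
\[
K(s,F,\Phi,u)=\sum_{T\in\J(\ZZ)_{>0}/\Gamma_N}
\frac{\Phi(T)u(T)a_F(T)}{\epsilon_N(T)(\det T)^s}.
\]
For a Dirichlet character $\chi$ mod $N$, the series of the first and of the
second kind are
\[
K^{(1)}(s,F,\chi,u)=K(s,F,\chi\circ\Tr,u),\qquad
K^{(2)}(s,F,\chi,u)=\frac{K(s,F,\chi\circ\det,u)}{[\Gamma_1:\Gamma_N]}.
\]

Let $f\in S_{2k-8}(SL_2(\ZZ))$ be a normalized Hecke eigenform, $\pi_f$ its
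automorphic representation, $\alpha_p^{\pm1}$ its Satake parameters, and $F_f$ its
lift of weight $2k$, due to Kim and Yamauchi \cite{KY}. For $u=1$, Katsurada and
Kim \cite{KK} evaluated $K^{(2)}$ for $F_f$, and also $K^{(1)}$ when $\chi$ is
primitive and not quadratic. We evaluate $K(s,F_f,\Phi,u)$ for all $\Phi$ and all
$u$. Put
\begin{gather*}
w=s-k+\tfrac12,\qquad H_p(x)=(1-\alpha_px)(1-\alpha_p^{-1}x),\\
m(u)=\sum_{T\in\J(\ZZ)_{>0}/\Gamma_1,\ \det T=1}\frac{u(T)}{\epsilon_1(T)}.
\end{gather*}
Thus $m(u)$ is the period of $u$ over a compact group of type $F_4$, and
$m(1)=691/(2^{15}3^65^27^213)$ by \cite[Section 7]{KK}. For a family $\sigma$ of
triples $\sigma_p=(\sigma_{p,1},\sigma_{p,2},\sigma_{p,3})$, such as the Satake
parameters of a representation of $GL_3(\AAA)$, put
\[
L(w,\pi_f\times\sigma,\chi)=\prod_p\prod_{j=1}^3
H_p(\chi(p)\sigma_{p,j}p^{-w})^{-1}.
\]

\begin{theorem}\label{A}
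Let $u$ be a Gr\"ossencharacter.
\begin{itemize}
\item[(1)] If $m(u)=0$, then $K(s,F_f,\Phi,u)=0$ for all $f$ and $\Phi$.
\item[(2)] If $m(u)\ne0$, there is an automorphic representation $\sigma$ of
$PGL_3(\AAA)$, unramified at every prime, such that for all $f$ and $\chi$
\[
K^{(2)}(s,F_f,\chi,u)=m(u)L(w,\pi_f\times\sigma,\chi).
\]
It is trivial if $u=1$, and cuspidal otherwise.
\item[(3)] Every orthonormal basis of the cusp forms consisting of
Gr\"ossencharacters has infinitely many members with $m(u)\neq0$.
\end{itemize}
\end{theorem}

In the next two theorems $m(u)\ne0$, and $\sigma$ is as above. For a Dirichlet
character $\omega$, let $\omega_p$ be its $p$-component, $\omega^*$ the associated
primitive character, and $W(\omega)$ its Gauss sum. For $I\subset\{1,2,3\}$ put
\[
A_I(x)=\prod_{i\in I,\ j\notin I}\frac{x_i-p^{-4}x_j}{x_i-x_j}.
\]

\begin{theorem}\label{B}
Let $\chi$ be any Dirichlet character mod $N$, and $N_0$ the least common multiple
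of its conductor and the primes dividing $N$. Put
$d_N=N^{64}\prod_{p|N}(1-p^{-2})(1-p^{-6})(1-p^{-8})(1-p^{-12})$. Then
\[
K^{(1)}(s,F_f,\chi,u)=m(u)\,d_N\Big(\frac N{N_0}\Big)^{14}
\sum_{\substack{\omega\bmod N_0\\ \omega^3=\chi}}
L(w,\pi_f\times\sigma,\omega^*)\prod_{p|N}C_p(\omega),
\]
where, with $\chi$ regarded as a character mod $N_0$,
\[
C_p(\omega)=\begin{cases}
W(\bar\omega_p)^3/W(\bar\chi_p)&\text{if }\chi_p\ne1,\\
-W(\bar\omega_p)^3/p&\text{if }\chi_p=1,\ \omega_p\ne1,\\
\displaystyle\sum_{I\subsetneq\{1,2,3\}}\gamma_{|I|}A_I(\sigma_p)
\prod_{j\notin I}H_p(\omega^*(p)\sigma_{p,j}p^{-w})&\text{if }\omega_p=1,
\end{cases}
\]
and $\gamma_0=p^2$, $\gamma_1=p^9(1-p)$, $\gamma_2=p^8(1-p)(1-p^5)$. (The sum over
$I$ is a polynomial in $\sigma_p$.) In particular, for every primitive $\chi$,
\[
K^{(1)}(s,F_f,\chi,u)=m(u)\,d_N\sum_{\substack{\omega\bmod N\\ \omega^3=\chi}}
\frac{W(\bar\omega)^3}{W(\bar\chi)}L(w,\pi_f\times\sigma,\omega).
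\]
\end{theorem}

By linearity, the general case reduces to products $\Phi=\prod_{p|N}\Phi_p$, where
$\Phi_p$ is a function on $\J(\ZZ/p^e\ZZ)$ and $e=\ord_pN$. Write $p^\la$ for the
diagonal matrix with entries $p^{\la_i}$. For $\omega$ mod $N$ put
\[
\Phi_{p,\omega}(T)=\int_{\M(\ZZ_p)}\Phi_p(gT)\bar\omega_p(\nu(g))\,dg,\qquad
X_p=\Big(\prod_{l|N,\ l\ne p}\omega_l(p)\Big)p^{-w}\sigma_p,
\]
where $dg$ has mass one and $l$ runs over primes.

\begin{theorem}\label{C}
We have
\[
K(s,F_f,\Phi,u)=m(u)[\Gamma_1:\Gamma_N]\sum_{\omega\bmod N}
L(w,\pi_f\times\sigma,\omega^*)\prod_{p|N}E_p(\omega),
\]
where $E_p(\omega)$ is the following polynomial in $p^{-w}$ of degree at most
$3e+3$:
\[
E_p(\omega)=\sum_{e\ge\la_1\ge\la_2\ge\la_3\ge0}\Phi_{p,\omega}(p^\la)\times
\begin{cases}S_\la P_\la(X_p)&\text{if }\omega_p\neq1,\\
Q_\la(X_p)&\text{if }\omega_p=1.\end{cases}
\]
Here $P_\la$ is the Hall-Littlewood polynomial with parameter $p^{-4}$, and $S_\la$
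and $Q_\la$ are given in closed form by \eqref{siegel} and \eqref{Q}.
\end{theorem}

The algebraicity of special values for all periodic twists follows (Theorem
\ref{rat}). We treat only $f$ and $u$ of level one, and we do not determine which
$\sigma$ occur.

In the Siegel case, Gr\"ossencharacters go back to Maass \cite{Ma}, and the series
of the first kind to Choie and Kohnen \cite{CK}. For the Ikeda lift with $u=1$,
explicit formulas are due to Ibukiyama and Katsurada \cite{IK} and, with twists, to
Katsurada \cite{Ka2}. Duke and Imamo\={g}lu \cite{DI} treated the Saito-Kurokawa
lift with Gr\"ossencharacters. The closest work to ours is \cite{KK}, and we use
the same formula for the Siegel series, taken from \cite{KKY}.

Our method is to expand both the genus sums of $u$ and the Siegel series in
Hall-Littlewood polynomials. The first expansion is modelled on the work of
Hironaka and Sato \cite{HS} on alternating forms. It falls under the theory of
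Sakellaridis \cite{Sak}, whose hypotheses hold at almost all primes; see also
\cite{CO} for a geometric version and \cite{GG} for the local relation between
$E_6/F_4$ and type $A_2$. We need every prime, and give a direct proof. One
difficulty is that our multiplicity one argument fails at a few special Satake
parameters, which must be excluded globally. To identify the Euler products as
Rankin-Selberg $L$-functions, we apply the converse theorem to zeta integrals of
the kind introduced by F.~Sato \cite{Sat}. Part (3) of Theorem \ref{A} uses the
device of Lindenstrauss and Venkatesh \cite{LV}.

Section 2 contains preliminaries and the Gauss sums of $\J$. Section 3 describes
the local Hecke module, and Section 4 derives a mass formula weighted by $u$.
Section 5 proves that $\sigma$ is automorphic. Section 6 evaluates the local
Koecher-Maass series, and Section 7 completes the proofs.

\smallskip\noindent{\bf Notation.}
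We put $\mathbf e(x)=e^{2\pi ix}$, and $E_{ij}$ are the matrix units. When a prime
$p$ is understood, $q=p^4$, $t=p^{-4}$, $\K=\M(\ZZ_p)$, and $\cH_p$ is the Hecke
algebra of $(\M(\QQ_p),\K)$. For $\la=(\la_1\ge\dots\ge\la_n)\in\ZZ^n$ put
$|\la|=\sum\la_i$, $\langle\la\rangle=\sum(i-1)\la_i$ and
$\la^*=(-\la_n,\dots,-\la_1)$; the first two are also used for arbitrary integer
vectors. Let $v_n=\prod_{i\le n}(1-t^i)/(1-t)$ and
$\binom nl_t=v_n/(v_lv_{n-l})$, which is $0$ for $l>n$. Let $v_\la$ be the product
of the $v_m$, where $m$ runs over the multiplicities of the entries of $\la$, zero
included. The elementary symmetric polynomials are denoted by $e_j$.

\section{The exceptional Jordan algebra and its Gauss sums}

We use the following standard facts \cite{Bai,Gr,KKY}. The group scheme $\M'$ is
semisimple and simply connected. It is split over each $\ZZ_p$ and has rank $2$
over $\QQ$ and $\RR$. By strong approximation $\Gamma_1/\Gamma_N=\M'(\ZZ/N\ZZ)$,
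so that
\begin{equation}\label{index}
[\Gamma_1:\Gamma_N]=d_NN^{14}\prod_{p|N}(1-p^{-5})(1-p^{-9}).
\end{equation}
Also $\M(\QQ_p)=\Delta_p\K$, where $\Delta_p=\{g\in\M(\ZZ[1/p]):\nu(g)>0\}$. The
lattice $\J(\ZZ)$ is unimodular for the trace form $(S,T)$. If $g^*$ is the adjoint
of $g\in\M$, then $g^*\in\M$, $\nu(g^*)=\nu(g)$ and $(gT)^{-1}=(g^*)^{-1}T^{-1}$.
The determinant of $g$ is $\nu(g)^9$.

Let $\theta(a_1,a_2,a_3)\in\M$ multiply $T_{ij}$ by $a_ia_j$. The centralizer
$\mathbf H$ of this torus has derived group of type $D_4$, and acts on $E_{ii}$ by
a character $\xi_i$. We have $\xi_1\xi_2\xi_3=\nu$, and $(\xi_1,\xi_2,\xi_3)$ maps
$\mathbf H(\QQ_p)\cap\K$ onto $(\ZZ_p^\times)^3$. Let $\mathbf N_{ij}$ be the group
of elementary transformations $T\mapsto(1+yE_{ij})T(1+\bar yE_{ji})$, and
$\mathbf N=\mathbf N_{21}\mathbf N_{32}\mathbf N_{31}$. Then
$\mathbf P=\mathbf{HN}$ is a minimal parabolic $\QQ$-subgroup, with modulus
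character $|\xi_3/\xi_1|^8$.

For $n\le3$ let $\J_n$ denote the hermitian $n\times n$ matrices over
$\mathfrak o$. If $T\in\J_n(\ZZ_p)$ and $T_{11}$ is a unit, elementary
transformations take $T$ to $T_{11}\bot T'$, where $T'$ is the Schur complement.
The first row and $T'$ are measure-preserving coordinates on this set.

Every element of $\J(\QQ_p)$ is $\K$-equivalent to a diagonal one. A nonsingular
element is equivalent to a unique $p^\la$ with $\la_1\ge\la_2\ge\la_3$, and we call
$\la$ its type. Here $\la_3$ and $-\la_1$ are the least valuations of the
coordinates of $T$ and $T^{-1}$. The same holds for $\J_2$, viewed as the upper left
corner, with $\K$ replaced by the centralizer of $\theta(1,1,p)$ in $\K$. Let
$O_\la\subset\J_n(\QQ_p)$ be the set of elements of type $\la$, and $1_\la$ its
characteristic function.

The proportion of elements of rank $n-l$ in $\J_n(\FF_p)$ is
\begin{equation}\label{count}
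\binom nl_tp^{-l}t^{l(l-1)}\prod_{j=l}^{n-1}(1-p^{-1}t^j).
\end{equation}
For $n=2$ this counts points on a split quadric; for $n=3$ see \cite[4.10]{Wi}.
Passing to the Schur complement, we find that among the elements of rank $r$ the
proportion with $T_{11}\ne0$ is
\begin{equation}\label{rho}
\rho_n(r)=\frac{(1-p^{-1})(1-t^r)}{(1-p^{-1}t^{n-1})(1-t^n)}.
\end{equation}
Normalize the invariant measure $|\det T|^{3-4n}dT$ by $\vol(O_0)=1$. It is
preserved by $T\mapsto T^{-1}$, and
\begin{equation}\label{vol}
\vol(O_\la)=q^{(n-1)|\la|}t^{2\langle\la\rangle}v_n/v_\la.
\end{equation}
Indeed, both sides are invariant under adding $(1,\dots,1)$ to $\la$, so let
$\la=(\la^-,0)$ have $r$ zero entries. The additive measures then satisfy
$\rho_n(r)|O_\la|=(1-p^{-1})|O_{\la^-}|$, and \eqref{vol} follows by induction on
$n$.

For a character $\omega$ mod $N$ put
$G(\omega,T)=\sum_{S\in\J(\ZZ/N\ZZ)}\omega(\det S)\mathbf e((S,T)/N)$.

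\begin{lemma}\label{gauss}
\begin{itemize}
\item[(1)] If $\omega$ is primitive, then
$G(\omega,T)=N^{12}W(\omega)^3\bar\omega(\det T)$.
\item[(2)] If $\omega$ is principal mod $p$ and $T$ has rank $r$ mod $p$, then
\[
G(\omega,T)/G(\omega,0)=\beta_r:=\prod_{j=0}^{r-1}(1-p^9t^j)^{-1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may take $N=p^e$. For $g\in\K$ we have
$G(\omega,gT)=\bar\omega(\nu(g))G(\omega,T)$, so we may take $T$ diagonal. Suppose
in (1) that $p\mid T_{11}$. Choose a unit $\varepsilon\equiv1\bmod p^{e-1}$ with
$\omega(\varepsilon)\neq1$. An element of $\mathbf H(\QQ_p)\cap\K$ with
$\xi=(\varepsilon,1,1)$ fixes $T$ mod $N$, so $G(\omega,T)=0$.

It remains to treat $T=\mathrm{diag}(0,\dots,0,1,\dots,1)$. Let $G_n$ be the
analogous sum for $\J_n$, with $G_0=1$. We claim that in both cases
\[
G_n(\omega,T'\bot1)=N^{4(n-1)}W(\omega)G_{n-1}(\omega,T').
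\]
Let $S$ have upper left corner $S'$ and last column $(y,x)$. Then $\det S$ is affine
in $x$ with slope $\det S'$. If $p\mid\det S'$, then $\omega(\det S)$ has period
$N/p$ in $x$, and the sum over $x$ vanishes. Otherwise
$\det S=(x-S'^{-1}[y])\det S'$, and the sum over $x$ gives
$W(\omega)\omega(\det S')\mathbf e(S'^{-1}[y]/N)$. The quadratic form $S'^{-1}[y]$ is
a sum of $4(n-1)$ hyperbolic planes over $\ZZ_p$. Indeed, if a diagonal entry of
$S'$ is a unit, it is equivalent to a sum of unit multiples of the norm form; if
not, it reduces mod $p$ to a perfect pairing between two copies of
$\mathfrak o/p\mathfrak o$. Summing over $y$ proves the claim, and hence (1). In (2)
we have $W(\omega)=-1$, and the claim together with \eqref{count} gives
$G(\omega,T)=-p^{12}\prod_{0\le j<3-r}(1-p^{4j+1})$.
\end{proof}

\section{Hecke operators and Hall-Littlewood polynomials}

Fix $p$. For $\la=(\la_1\ge\dots\ge\la_n)$ the Hall-Littlewood polynomial is defined
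by
\begin{equation}\label{HL}
v_\la P_\la(x)=\sum_{\pi\in\mathfrak S_n}\pi\Big(x^\la
\prod_{i<j}\frac{x_i-tx_j}{x_i-x_j}\Big).
\end{equation}
We recall some facts from \cite[III.1--3, VI.9]{Mac}. The $P_\la$ form a basis of
the symmetric Laurent polynomials, unitriangular with respect to the monomial basis
in the dominance order. They satisfy
\begin{gather*}
P_{\la+(1,\dots,1)}=e_nP_\la,\qquad P_\la(x^{-1})=P_{\la^*}(x),\\
P_\la(1,t,\dots,t^{n-1})=t^{\langle\la\rangle}v_n/v_\la.
\end{gather*}
Setting $x_n=0$ takes $P_{(\la^-,0)}$ to $P_{\la^-}$. The product $e_jP_\la$ involves
only those $P_\mu$ with $\mu_i\ge\la_i$ for all $i$. The coefficient of $P_\la$ in a
symmetric $G$ is
\begin{equation}\label{CT}
\mathrm{CT}\Big[Gx^{-\la}\prod_{i<j}\frac{1-x_j/x_i}{1-tx_j/x_i}\Big]
=\frac{v_\la}{n!}\mathrm{CT}\Big[GP_{\la^*}
\prod_{i\ne j}\frac{1-x_j/x_i}{1-tx_j/x_i}\Big],
\end{equation}
where $\mathrm{CT}$ is the mean over the torus $|x_i|=1$.

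Define a linear map $\cS$ by $\cS1_\la=t^{\langle\la\rangle}P_\la$. By \eqref{vol},
$\vol(O_\la)=\cS1_\la(1,q,\dots,q^{n-1})$. Put
\[
c=\sum_{j=1}^3(p^j+p^{-j}),\qquad A=e_1^2+ce_2,\qquad
\delta_n=A(1,q,\dots,q^{n-1}).
\]
For $n=1,2,3$ one checks that $\delta_n=p^{8(n-1)}/\rho_n(1)$. Let
$\theta=\theta(1,\dots,1,p)$, acting on $\J_n$.

\begin{lemma}\label{pieri}
Put $M_n(\mu,\la)=\delta_n\vol(O_\mu\cap\theta O_\la)/\vol(O_\mu)$. Then
$A\cdot\cS1_\la=\sum_\mu M_n(\mu,\la)\cS1_\mu$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. Consider the following properties.
\begin{itemize}
\item[(a)] $M_n(\mu,\la)$ is unchanged when $(1,\dots,1)$ is added to both indices,
and vanishes unless $|\mu|=|\la|+2$ and $\mu_i\ge\la_i$ for all $i$.
\item[(b)] $M_n((\mu^-,0),(\la^-,0))=M_{n-1}(\mu^-,\la^-)$.
\item[(c)] $\vol(O_\mu)M_n(\mu,\la)=\vol(O_{\la^*})M_n(\la^*,\mu^*)$.
\item[(d)] $\sum_\mu\vol(O_\mu)M_n(\mu,\la)=\delta_n\vol(O_\la)$.
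\end{itemize}
They determine $M_n$ from $M_{n-1}$. Indeed (a)--(c) give the entries with
$\mu_n=\la_n$ or $\mu_1=\la_1$, and (d) gives the only remaining one, for which
$\mu_1-\la_1=\mu_n-\la_n=1$. The coefficients of $A\cdot\cS1_\la$ have these
properties: for (b) put $x_n=0$, for (c) use \eqref{CT}, and for (d) evaluate at
$(1,q,\dots,q^{n-1})$. So it suffices to check them for $M_n$.

Property (d) is clear, and (c) follows from the substitution
$T\mapsto\theta T^{-1}$. Suppose $M_n(\mu,\la)\ne0$. Then $|\mu|=|\la|+2$. Since
$\theta$ preserves integrality, $\mu_n\ge\la_n$, and then $\mu_1\ge\la_1$ by (c).
For $n=3$, an element $T\in O_\la$ has $\la_2\ge m$ if and only if it is congruent
mod $p^m\J(\ZZ_p)$ to an element of rank at most one. To see the sufficiency, move
that element to a multiple of $E_{11}$ and look at the coordinates of $T$ and of its
adjugate. Since $\theta$ preserves the rank, $\mu_2\ge\la_2$. This proves (a).

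For (b), let $\mu_n=\la_n=0$ and $|\mu|=|\la|+2$. Let $r\le n-1$ be the number of
zero entries of $\mu$, and put $Y=O_\mu\cap\theta O_\la$. We mark by $\circ$ the
subsets on which $T_{11}$ is a unit. The last row of any $T\in Y$ vanishes mod $p$,
so its upper left corner has rank $r$ mod $p$. For $n=3$ the set $Y$ is stable under
the centralizer of $\theta$ in $\K$, which is transitive on such corners mod $p$.
Hence, for $n=2$ as well,
\[
\vol(Y^\circ)=\rho_{n-1}(r)\vol(Y),\qquad
\vol(O_\mu^\circ)=\rho_n(r)\vol(O_\mu).
\]
An element $T\in O_\mu^\circ$ lies in $Y$ exactly when $p\mid T_{1n}$ and its Schur
complement lies in $\theta O_{\la^-}$. Thus
$\vol(Y^\circ)/\vol(O_\mu^\circ)=p^{-8}M_{n-1}(\mu^-,\la^-)/\delta_{n-1}$. By
\eqref{rho}, $\delta_n\rho_n(r)=p^8\delta_{n-1}\rho_{n-1}(r)$, and (b) follows.
\end{proof}

Now let $n=3$. The algebra $\cH_p$ acts on the span $\cC_p$ of the $1_\la$ by
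$(h\phi)(T)=\sum_gh(g)\phi(g^{-1}T)$, where $g$ runs over $\M(\QQ_p)/\K$. Choose the
representatives $g$ in $\mathbf P(\QQ_p)$, and put
\[
\mu(g)=(\ord_p\xi_i(g))_{i},\qquad
\hat h(x)=\sum_gh(g)t^{\langle\mu(g)\rangle}x^{\mu(g)}.
\]
For $\sigma\in(\CC^\times)^3$, let $I(\sigma)$ be the representation obtained by
normalized induction from the character $g\mapsto\sigma^{\mu(g)}$ of
$\mathbf P(\QQ_p)$. Then $\hat h(q\sigma)$ is the eigenvalue of $h$ on its spherical
vector. Permutation matrices normalize $\mathbf H$, so $\hat h$ is symmetric.

\begin{theorem}\label{module}
We have $\cS(h\phi)=\hat h\cdot\cS\phi$ for $h\in\cH_p$ and $\phi\in\cC_p$.
\end{theorem}

\begin{proof}
Identify $\cC_p$ with $\Lambda=\CC[e_1,e_2,e_3^{\pm1}]$ by $\cS$, and put
$B=e_3^2A(x^{-1})=e_2^2+ce_1e_3$. By Lemma \ref{pieri} and inversion, the double
cosets of $p^{\pm1}$, $\theta$, $\theta^{-1}$ act as nonzero multiples of
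$e_3^{\pm1}$, $A$, $B/e_3^2$. Since $\cH_p$ is commutative, $h$ is linear over
$R_0=\CC[A,B,e_3^{\pm1}]$. The $R_0$-module $\Lambda$ is torsion free and is
generated by $1,e_1,e_2,e_1e_2$.

Call $\la$ deep if $\la_1-\la_2$ and $\la_2-\la_3$ are large in terms of $h$. For
$g\in\mathbf P(\QQ_p)$ we have $g^{-1}E_{33}=\xi_3(g)^{-1}E_{33}$ and
$g^*E_{11}=\xi_1(g)E_{11}$. Looking at $g^{-1}p^\la$, its inverse and its
determinant, we see that it has type $\la-\mu(g)$ if $\la$ is deep and $g$ is one
of the representatives with $h(g)\ne0$. Moreover these $g$ change all types by
bounded amounts. Hence $h1_\la=\sum_gh(g)1_{\la+\mu(g)}$ for deep $\la$. By
\eqref{HL}, the $R_0$-linear map $h-\hat h$ therefore kills every deep $P_\la$.

The terms of highest total degree in $e_1,e_2$ of $A$, $B$, $P_\la$ are $e_1^2$,
$e_2^2$, $e_1^{\la_1-\la_2}e_2^{\la_2-\la_3}e_3^{\la_3}$. So four deep $P_\la$ with
distinct $(\la_1-\la_2,\la_2-\la_3)$ mod $2$ are independent over $R_0$. They span a
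submodule of full rank, and therefore $h-\hat h=0$.
\end{proof}

We call a triple \emph{special} if, up to order and multiplication by a cube root of
unity, it is $\sigma_0=(p^3,p^{-1},p^{-2})$ or $\sigma_0^{-1}$. A special triple has
two entries with ratio $q$.

\begin{proposition}\label{multone}
Let $\eta$ be a character of $\cH_p$ with value $1$ on the coset $p\K$. Let $V_\eta$
be the space of linear forms $\ell$ on $\cC_p$ with $\ell(h\phi)=\eta(h)\ell(\phi)$.
\begin{itemize}
\item[(1)] If $V_\eta\ne0$, there is $\sigma$ with $\sigma_1\sigma_2\sigma_3=1$ such
that $\eta(h)=\hat h(q\sigma)$ for all $h$.
\item[(2)] If such a $\sigma$ is not special, then $V_\eta$ is spanned by
$\phi\mapsto\cS\phi(q\sigma)$.
\end{itemize}
\end{proposition}

\begin{proof}
By Theorem \ref{module}, $V_\eta$ is dual to $\Lambda/\mathfrak a$, where
$\mathfrak a$ is generated by the $\hat h-\eta(h)$. A zero $q\sigma$ of
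$\mathfrak a$ gives (1). Let $R=\{\hat h:h\in\cH_p\}$. For (2) it suffices to find
$D\in R$ with $De_1,De_2\in R$ and $D(q\sigma)\ne0$, since then
$e_j-e_j(q\sigma)\in\mathfrak a$ for $j=1,2,3$.

Take a split maximal torus of $\mathbf H$ over $\QQ_p$, and let $\varrho$ be half the
sum of the positive roots of $D_4$. By the Satake isomorphism, $R$ contains
$\sum_\gamma p^{\varrho(\gamma)}x^{\mu(\gamma(p))}$, where $\gamma$ runs over any
orbit of cocharacters under the Weyl group of $E_6$. Under $D_4$, the $27$ conjugates
of $\theta(1,1,\cdot)$ split into three fixed points, giving the $x_i^2$, and three
octets, giving the $x_ix_j$. The $72$ coroots split into the $24$ coroots of $D_4$
and six octets, giving the $x_i/x_j$. On each octet $\varrho$ takes the values
$0,0,\pm1,\pm2,\pm3$. So the first orbit gives $A$, and the second shows that
$C=e_1e_2$ lies in $R$. Multiplying the first orbit by $\pm2$, we see that $R$
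contains $A'(x^{\pm1})$, where
\[
A'(x)=e_1(x^2)^2+c'e_2(x^2),\qquad c'=\sum_{j=1}^3(p^{2j}+p^{-2j}).
\]
Put $a_0=e_1(\sigma_0)$ and $b_0=e_2(\sigma_0)$. Then $c=a_0+b_0$ and
$c'=c^2-2c-2a_0b_0$. Expansion gives
\begin{gather*}
A'=A^2+(4-c^2+c')B-2(c+2)(C-a_0b_0e_3)e_1,\\
(C-c^2e_3)e_1-Ae_2=-cB,\qquad (C-c^2e_3)e_2-Be_1=-ce_3A.
\end{gather*}
By the first identity at $x$ and at $x^{-1}$, the element $D_1=C-a_0b_0e_3$ satisfies
$D_1e_1,D_1e_2\in R$. By the other two, so does $D_2=(C-c^2e_3)^2-AB$. Both are
homogeneous, and with $a=e_1(\sigma)$, $b=e_2(\sigma)$ we have
\[
D_1(\sigma)=ab-a_0b_0,\qquad
D_2(\sigma)=-c\prod_{\zeta^3=1}(\zeta a+\zeta^2b-a_0-b_0).
\]
If both vanish, then $\{\zeta a,\zeta^2b\}=\{a_0,b_0\}$ for some $\zeta$, and
$\sigma$ is special.
\end{proof}

\section{Mass formula with a Gr\"ossencharacter}

The Hecke operators act by
$(u|h)(Y)=\sum_{g\in\Gamma_1\backslash\Delta_p}h(g)u(gY)$. For a Gr\"ossencharacter
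write $u|h=\eta_p(h)u$. If $u=1$, then $\eta_p(h)=\hat h(q\sigma)$ with
$\sigma=(t,1,q)$, which is not special. For cusp forms we have the following.

\begin{lemma}\label{generic}
Let $u$ be cuspidal, and suppose that $\eta_p(h)=\hat h(q\sigma)$ for all
$h\in\cH_p$. Then no two entries of $\sigma$ have ratio $q$.
\end{lemma}

\begin{proof}
Regard $u$ as a function on $\M(\QQ)\backslash\M(\AAA)$. By cuspidality it has a
nonzero Fourier coefficient for a nontrivial character of the abelian radical
$\mathbf N_{31}\mathbf N_{32}$. The rational Cayley numbers form a division algebra.
Hence, conjugating by a transposition and an elementary transformation in the first
two indices, we can make this character trivial on $\mathbf N_{31}$. Now expand along
$\mathbf N_{21}$. The constant term vanishes, by cuspidality along
$\mathbf N_{21}\mathbf N_{31}$. Thus $u$ has a nonzero coefficient for a character
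$\psi$ of $\mathbf N$ whose differential is given, through the Killing form, by
\[
Y:T\mapsto yT+T\,{}^t\bar y,\qquad y=y_1E_{12}+y_2E_{23},
\]
with nonzero rational Cayley numbers $y_1,y_2$. We have
$Y^4E_{33}=6(y_1\bar y_1)(y_2\bar y_2)E_{11}\neq0$.

As $u$ is square integrable, it generates an irreducible representation of
$\M(\QQ_p)$, namely the spherical constituent of $I(\sigma^{-1})$. Suppose that two
entries of $\sigma$ have ratio $q$. After reordering, the spherical vector of
$I(\sigma^{-1})$ transforms under $\mathbf P$ by a character depending only on
$\xi_1\xi_2$ and $\xi_3$. So our representation is a subquotient of one induced from
an unramified character of the maximal parabolic subgroup stabilizing the line
through $E_{33}$. By exactness, this induced representation has nonzero
$(\mathbf N,\psi_p)$-coinvariants. By \cite[6.9, 6.15]{BZ}, some $\mathbf N$-orbit on
the flag variety then carries a $\psi_p$-equivariant distribution. That is, $\psi_p$
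is trivial on $\mathbf N\cap\mathbf Q$ for some $\QQ_p$-conjugate $\mathbf Q$ of the
maximal parabolic subgroup.

Let $\mathfrak u$ be the nilradical of $\mathfrak q$, all Lie algebras being taken in
that of $\M'$. Then $Y\in(\mathfrak n\cap\mathfrak q)^\perp=\mathfrak p+\mathfrak u$,
say $Y+X\in\mathfrak u$ with $X\in\mathfrak p$. Elements of $\mathfrak u$ have cube
zero on $\J$, because $\theta(1,1,\cdot)$ has only three weights there. In the
grading defined by $\theta(a^{-1},1,a)$, the element $Y$ has degree $-1$, and $X$ has
components of degree $\ge0$. The lowest component of $(Y+X)^3=0$ is $Y^3=0$, a
contradiction.
\end{proof}

Let $\cC$ be the restricted tensor product of the $\cC_p$, viewed as a space of
functions on the nonsingular elements of $\J(\QQ)$. It has a basis $1_\bla$, where
$\bla=(\la_p)_p$ and almost all $\la_p$ are zero. A linear form $\ell$ on $\cC$
\emph{belongs to $u$} if $\ell(h\phi)=\eta_p(h)\ell(\phi)$ for all $p$ and
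$h\in\cH_p$. An example is the finite sum
\[
m_u(\phi)=\sum_{T\in\J(\QQ)_{>0}/\Gamma_1}\frac{\phi(T)u(T)}{\epsilon_1(T)}.
\]
Indeed, $m_u(h\phi)$ and $m_{u|h}(\phi)$ both equal the sum of $h(g)\phi(T)u(gT)$
over the $\Gamma_1\times\Gamma_1$-orbits of pairs $(g,T)\in\Delta_p\times\J(\QQ)_{>0}$,
each divided by the order of its stabilizer. Note that $m_u(1_{\mathbf0})=m(u)$.

\begin{theorem}\label{mass}
If $m(u)=0$, then $m_u=0$. If $m(u)\ne0$, there are triples $\sigma_p$ with product
$1$, unique up to order, such that every $\ell$ belonging to $u$ satisfies
\[
\ell(1_\bla)=\ell(1_{\mathbf0})\prod_pp^{-4\langle\la_p\rangle}P_{\la_p}(p^4\sigma_p).
\]
Moreover $\sigma_{p,j}^{\pm1}=O(p^4)$, and $\sigma_p=(p^4,1,p^{-4})$ if $u=1$.
\end{theorem}

\begin{proof}
Suppose $m_u\ne0$. Fixing the components away from $p$, we get $V_{\eta_p}\ne0$.
Proposition \ref{multone} and Lemma \ref{generic}, applied at one prime at a time,
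give the formula. In particular $m(u)\ne0$. Finally
$|m_u(1_\bla)|\le m_1(1_\bla)\sup|u|$. For $\la_p=(1,0,0)$ and $(1,1,0)$ this gives
$e_1(\sigma_p),e_2(\sigma_p)=O(p^4)$, whence the bound.
\end{proof}

\begin{proposition}\label{exist}
Part {\rm(3)} of Theorem \ref{A} holds.
\end{proposition}

Before the proof we fix some notation. Let $K_\infty$ be the stabilizer of $1_3$ in
$\M'(\RR)$, and let $a_1(Y)\cdots a_j(Y)$ be the $j$-th principal minor of $Y$. The
spherical functions on $\Omega/\RR_{>0}$ are
\[
\varphi_\kappa(Y)=\int_{K_\infty}\prod_{j=1}^3a_j(gY)^{\kappa_j+4j-8}\,dg,
\qquad\kappa_1+\kappa_2+\kappa_3=0,
\]
and $\varphi_\kappa(Y^{-1})=\varphi_{-\kappa}(Y)$. The Plancherel density is a
polynomial in $\kappa$ of degree $24$; see \cite[XIV]{FK}.

\begin{proof}
Let $\mathcal E$ be the algebra of compactly supported $K_\infty$-biinvariant
distributions on $\M'(\RR)$. By the Paley-Wiener theorem \cite{EHO}, every symmetric
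Laurent polynomial in the $p^{2\kappa_j}$ is the spherical transform of an element of
$\mathcal E$. Fix $p$. Let $r$ be the sum of the two $27$-dimensional representations
of $E_6(\CC)$, and let $s_p$ denote a Satake parameter. Choose
$\aleph\in\cH_p\otimes\mathcal E$ whose transform, for trivial central character, is
\[
\prod_{j=1}^3\det(p^{2\kappa_j}-r(s_p))\det(p^{-2\kappa_j}-r(s_p)).
\]
This operator is equal to its transpose.

We claim that its image is cuspidal. Let $\mathbf U$ be the radical of a standard
maximal parabolic $\QQ$-subgroup. One of $\theta(p,1,1)$, $\theta(1,1,p)$ is central
in its Levi subgroup. Let $\mathsf t_v$ be normalized left translation by this element
at the place $v$, acting on spherical functions on
$\mathbf U(\AAA)\backslash\M(\AAA)$. Then $\mathsf t_v=1$ for $v\ne p,\infty$, so
$\mathsf t_p\mathsf t_\infty=1$ on constant terms of automorphic functions. On these,
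$\cH_p$ and $\mathcal E$ act through the corresponding algebras of the Levi subgroup.
There $\mathsf t_p$ is a root of $\det(X-r(s_p))$, and $\mathsf t_\infty^{-1}$ is a
root of $\prod_{j,\pm}(X-p^{\pm2\kappa_j})$. Their resultant $\aleph$ therefore kills
constant terms, as claimed.

Let $\delta$ be the finitely supported measure $u\mapsto m(u)$. The smoothings of
$\aleph\delta$ by smooth elements of $\mathcal E$ are compactly supported and cuspidal,
and are orthogonal to all members of the basis with $m(u)=0$. If only finitely many
members had $m(u)\ne0$, these smoothings would be real analytic, hence zero. So it
suffices to show that $\aleph\delta\neq0$.

Write $\aleph\delta=\sum_y\delta_y*\mathsf k_y$, a finite sum over distinct points $y$
of $\Gamma_1\backslash\Omega/\RR_{>0}$, where each $\hat{\mathsf k}_y$ is a Laurent
polynomial in the $p^{2\kappa_j}$. The transform of $\aleph$ does not vanish
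identically when $s_p$ is restricted to the parameters of the $I(\sigma)$, and types
which are distinct modulo $(1,1,1)$ give distinct points. So by Theorem \ref{module}
some $\mathsf k_{y_0}$ is nonzero. Take a symmetric Paley-Wiener function $b\ne0$ which
is nonnegative for imaginary $\kappa$. Convolve $\aleph\delta$ with the kernel whose
transform on the imaginary axis is $\overline{\hat{\mathsf k}_{y_0}(\kappa)}\,b(\kappa/\tau)$,
$\tau\ge1$, and evaluate at $y_0$. We get a fixed finite sum of Plancherel integrals
\[
\int\hat{\mathsf k}_y(\kappa)\overline{\hat{\mathsf k}_{y_0}(\kappa)}\,
b(\kappa/\tau)\varphi_\kappa(Y)\,d\mu_{\rm Pl}(\kappa).
\]
Terms with scalar $Y$ occur, and only for $y=y_0$. They are asymptotic to a positive
multiple of $\tau^{26}$, since $|\hat{\mathsf k}_{y_0}|^2$ has positive mean. If $Y$ is
not scalar and $\kappa\ne0$ is imaginary, then $\varphi_{\tau\kappa}(Y)\to0$ as
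$\tau\to\infty$, because the phase $\sum\kappa_j\log a_j(gY)$ is real analytic and
nonconstant on the connected group $K_\infty$. By dominated convergence such terms are
$o(\tau^{26})$. Hence $\aleph\delta\ne0$.
\end{proof}

\section{The automorphic representation attached to a Gr\"ossencharacter}

In this section $u$ is cuspidal and $m(u)\ne0$. Let $\chi$ be primitive mod $N$, with
$\chi(-1)=(-1)^\delta$. Put
\begin{gather*}
L(w,\sigma,\chi)=\prod_{p}\prod_j(1-\chi(p)\sigma_{p,j}p^{-w})^{-1},\\
\mathsf g_\delta(z)=(2\pi)^{-z}\Gamma(z)(e^{-\pi iz/2}+(-1)^\delta e^{\pi iz/2}).
\end{gather*}
The Dirichlet $L$-function satisfies
$L(w,\chi)=W(\chi)N^{-w}\mathsf g_\delta(1-w)L(1-w,\bar\chi)$. Choose $\kappa$ so that
$u$ and $\varphi_{-\kappa}$ have the same eigenvalues under the invariant differential
operators.

\begin{proposition}\label{FE}
The function $L(w,\sigma,\chi)$ is entire and of polynomial growth in vertical strips.
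There are $\varepsilon_j\in\ZZ/2\ZZ$ with sum $0$, independent of $\chi$, such that
\[
L(w,\sigma,\chi)=(W(\chi)N^{-w})^3\prod_{j=1}^3
\mathsf g_{\delta+\varepsilon_j}(1-w-\kappa_j)\cdot L(1-w,\sigma^{-1},\bar\chi).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: the zeta integral.} Let $G^+=\RR_{>0}\times\M'(\RR)$ and $u(g)=u(g1_3)$.
Let $dY$ be the Euclidean measure of the trace form, and let $dg$ induce
$d^*Y=(\det Y)^{-9}dY$ on $\Omega$. For a function $\Psi$ on $\J(\RR)$ put
$\|\Psi\|_M=\sup(1+|Y|)^M|\Psi(Y)|$. Since $u$ is rapidly decreasing, we have for
$M\ge28$ and $r>0$
\begin{equation}\label{bound}
\int_{\Gamma_1\backslash\M'(\RR)}|u(g)|\sum_{0\ne T\in\J(\ZZ)}|\Psi(r^{-1}g^{-1}T)|\,dg
\ll_M\|\Psi\|_M\min(r^{28},r^M).
\end{equation}
So for rapidly decreasing $\Psi$ and $\re s\ge10$ we may define
\[
Z(s,\Psi,\chi,u)=\int_{\Gamma_1\backslash G^+}u(g)\nu(g)^{-s}
\sum_{T\in\J(\ZZ),\ \det T\ne0}\chi(\det T)\Psi(g^{-1}T)\,dg.
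\]
Let $Z_\delta(s,\Psi,u)$ be the contribution of the $T$ with $\det T=\pm1$. Moving a
Hecke operator across the integral, we see that the linear form
\[
\phi\mapsto\int_{\Gamma_1\backslash G^+}u(g)\sum_T\phi(T)\sgn(\det T)^\delta
|\det g^{-1}T|^s\Psi(g^{-1}T)\,dg
\]
belongs to $u$. We have
$\sum_{\la\ge0}t^{\langle\la\rangle}P_\la(x)=\prod(1-x_j)^{-1}$ by
\cite[III.2, Example 1]{Mac}. Hence Theorem \ref{mass} gives
\begin{equation}\label{euler}
Z(s,\Psi,\chi,u)=L(s-4,\sigma,\chi)Z_\delta(s,\Psi,u).
\end{equation}
If $\Psi$ vanishes outside $\Omega$, then unfolding and the mean value property of $u$
give
\begin{equation}\label{cone}
Z_\delta(s,\Psi,u)=m(u)\int_\Omega\Psi(Y)\varphi_\kappa(Y)(\det Y)^s\,d^*Y.
\end{equation}
The function $\tilde u(Y)=u(Y^{-1})$ is again a cuspidal Gr\"ossencharacter. Since
$m_{\tilde u}(1_\bla)=m_u(1_{\bla^*})$, it has period $m(u)$ and parameters
$\sigma^{-1}$, $-\kappa$.

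\emph{Step 2: Poisson summation.} Let $\Psi$ be a Schwartz function and
$\hat\Psi(Y)=\int\Psi(X)\mathbf e(-(X,Y))dX$. By Lemma \ref{gauss},
\[
\sum_{T\in\J(\ZZ)}\chi(\det T)\Psi(g^{-1}T)=\nu(g)^9N^{-15}W(\chi)^3
\sum_{S\in\J(\ZZ)}\bar\chi(\det S)\hat\Psi(g^*S/N).
\]
Singular elements occur only for $N=1$. They contribute zero after integration against
$u$ over $\Gamma_1\backslash\M'(\RR)$. Indeed $u$ is orthogonal to constants, and the
stabilizer of an element of rank one or two contains the unipotent radical of a maximal
parabolic $\QQ$-subgroup as a normal subgroup. Applying \eqref{bound} to both sides, we
see that $Z$ is entire and is bounded in each vertical strip by a Schwartz seminorm of
$\Psi$. Substituting $g\mapsto N(g^*)^{-1}$, we get
\begin{equation}\label{ZFE}
Z(w+4,\Psi,\chi,u)=(W(\chi)N^{-w})^3Z(5-w,\hat\Psi,\bar\chi,\tilde u).
\end{equation}
Let $\Psi_0\ge0$ be a nonzero smooth function supported near $1_3$, and put
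$\Psi_\tau=\Psi_0\det^{i\tau}$. For $\Psi=\Psi_\tau$ and $\operatorname{Im}s=-\tau$, the
integral \eqref{cone} is independent of $\tau$. It is bounded away from zero for $\re s$
in a given interval if the support is small enough. The first assertion now follows from
\eqref{euler}.

Put $z=1-w$, with $\re z$ large. For $\Psi\in C_c^\infty(\Omega)$ define
$\vartheta_\delta$ by
\[
Z_\delta(z+4,\hat\Psi,\tilde u)=\vartheta_\delta(z)(2\pi)^{-3z}
\prod_j\Gamma(z-\kappa_j)\cdot Z_\delta(5-z,\Psi,u).
\]
By \eqref{euler} and \eqref{ZFE},
\begin{equation}\label{pre}
L(w,\sigma,\chi)=(W(\chi)N^{-w})^3\vartheta_\delta(z)(2\pi)^{-3z}
\prod_j\Gamma(z-\kappa_j)\cdot L(z,\sigma^{-1},\bar\chi).
\end{equation}
Thus $\vartheta_\delta$ is independent of $\Psi$ and holomorphic for large $\re z$.

\emph{Step 3: determination of $\vartheta_\delta$.} Gindikin's formula \cite[VII.1]{FK}
gives, for $X\in\Omega$,
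\begin{equation}\label{gind}
\int_\Omega e^{-(X,Y)}\varphi_{-\kappa}(Y)(\det Y)^{z+4}d^*Y
=(2\pi)^{12}\prod_j\Gamma(z-\kappa_j)\,\frac{\varphi_\kappa(X)}{(\det X)^{z+4}}.
\end{equation}
Differentiating, we get
$-\det(\partial)(\varphi_\kappa\det^{-z-4})=\prod_j(z-\kappa_j)\,\varphi_\kappa\det^{-z-5}$.
Replacing $\Psi$ by $\det(\partial)\Psi$ multiplies $\hat\Psi(Y)$ by $(2\pi i)^3\det Y$.
With \eqref{cone}, this yields
\begin{equation}\label{shift}
\vartheta_{\delta+1}(z+1)=i\vartheta_\delta(z).
\end{equation}
So $\vartheta_\delta$ is entire and $\vartheta_\delta(z+2)=-\vartheta_\delta(z)$.

Split $\hat\Psi$ into its restrictions to $\Omega$, to $-\Omega$, and to the rest of
$\J(\RR)$. For the first two, use \eqref{cone} for $\tilde u$, and \eqref{gind} with $X$
replaced by $(\eta\pm2\pi i)X$, where $\eta\downarrow0$. The limit is justified because
$\int\Psi(X)e^{-(\eta\pm2\pi i)(X,Y)}dX$ decreases rapidly on $\Omega$, uniformly for
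$0\le\eta\le1$. These two parts contribute $e^{-3\pi iz/2}$ and
$(-1)^\delta e^{3\pi iz/2}$ to $\vartheta_\delta(z)$. For the third part take
$\Psi=\Psi_\tau$ with $\tau=\operatorname{Im}z$. The phase of the integral
$\hat\Psi_\tau(Y)$ has gradient $\tau X^{-1}-2\pi Y$, which has size $\gg|\tau|+|Y|$ for
$Y\notin\pm\Omega$. Hence $\hat\Psi_\tau(Y)\ll_M(1+|\tau|+|Y|)^{-M}$ there, for every
$M$. By \eqref{bound} and Stirling's formula,
\[
\vartheta_\delta(z)=e^{-3\pi iz/2}+(-1)^\delta e^{3\pi iz/2}+o(e^{3\pi|\tau|/2})
\qquad(|\tau|\to\infty)
\]
in vertical strips. The Fourier expansion of $\vartheta_0$ and \eqref{shift} now show
that
\begin{equation}\label{theta}
\vartheta_\delta(z)=e^{-3\pi iz/2}\prod_{j=1}^3(1+(-1)^\delta b_je^{\pi iz}),
\qquad b_1b_2b_3=1.
\end{equation}

Apply \eqref{pre} with $\chi=1$ to $u$ and then to $\tilde u$. We obtain
$\vartheta_0(z)\tilde\vartheta_0(1-z)=8\prod_j\sin\pi(z-\kappa_j)$, where
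$\tilde\vartheta_0$ is entire. So the $b_j$ form a submultiset of the six numbers
$\pm c_j$, where $c_j=e^{-\pi i\kappa_j}$. If they are, say, $c_1,-c_1,\pm c_2$, then
$b_1b_2b_3=c_1c_2c_3=1$ forces $c_3=\pm c_1$. In every case we can therefore number them
so that $b_j=(-1)^{\varepsilon_j}c_j$, and then $\sum\varepsilon_j=0$. Now \eqref{pre}
and \eqref{theta} give the functional equation.
\end{proof}

\begin{theorem}\label{auto}
The $\sigma_p$ are the Satake parameters of a cuspidal automorphic representation of
$PGL_3(\AAA)$.
\end{theorem}

\begin{proof}
We use the converse theorem \cite{JPSS,CPS} in the following form. Let $\Pi$ be an
irreducible admissible representation of $GL_3(\AAA)$ with trivial central character,
whose Euler product converges in a half plane. Suppose that the completed $L$-functions
of the twists of $\Pi$ and $\tilde\Pi$ by all idele class characters are entire, are
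bounded in vertical strips, and satisfy the standard functional equation. Then $\Pi$ is
cuspidal automorphic.

Let $\Pi_p$ be unramified with parameter $\sigma_p$. We shall choose $\Pi_\infty$ with
the same central character and twisted $\gamma$-factors as
$\bigoplus_j|\cdot|^{\kappa_j}\sgn^{\varepsilon_j}$. The $\epsilon$-factor of
$\Pi_p\otimes\chi$ is the cube of that of $\chi$, so Proposition \ref{FE} is then the
standard functional equation. A pole of the completed $L$-function must be a common pole
of $L(w,\Pi_\infty\otimes\sgn^\delta)$ and $L(1-w,\tilde\Pi_\infty\otimes\sgn^\delta)$.
If there are none, boundedness in strips follows from Stirling's formula.

For the parameter $\bigoplus_j|\cdot|^{\kappa_j}\sgn^{\varepsilon_j}$, a common pole
forces $b_j=-b_l$ for some $j,l$. If no two of the $b_j$ are opposite, we take this
parameter. Otherwise let $b_1=-b_2$, so that $\kappa_1-\kappa_2\in\ZZ$. By \eqref{pre} and
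\eqref{theta} we may permute the $\kappa_j$ within a class mod $\ZZ$, keeping the $b_j$
fixed and adjusting the $\varepsilon_j$. So we may assume that $\kappa_1$ is largest and
$\kappa_2$ is smallest among the $\kappa_j$ in their class. Take the parameter
\[
\mathrm{Ind}_{\CC^\times}^{W_\RR}(z^{\kappa_1}\bar z^{\kappa_2})
\oplus|\cdot|^{\kappa_3}\sgn^{\varepsilon_3}.
\]
Since $\kappa_1-\kappa_2+\varepsilon_1+\varepsilon_2$ is odd, the first summand belongs to
a constituent of the principal series formed with the first two characters. So the central
character and the $\gamma$-factors are unchanged. The first $L$-factor has its poles in
$\{-\kappa_1,-\kappa_3\}+\ZZ_{\le0}$, and the second in
$\{-\kappa_2,-\kappa_3\}+\ZZ_{>0}$. These sets are disjoint.
\end{proof}

\section{Local Koecher-Maass series of the Ikeda type lift}

By definition \cite{KY}, $a_{F_f}(T)=(\det T)^{k-9/2}\prod_p\tilde f_T^p(\alpha_p)$, where
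$\tilde f^p_T$ is the normalized Siegel series. For $T$ of type $\la\ge0$, the formula of
\cite[Corollary 7.2]{KKY}, quoted in \cite[Section 6]{KK}, reads
$\tilde f^p_T(X)=\psi_\la(X)+\psi_\la(X^{-1})$, where
\begin{align*}
\psi_\la(X)={}&\frac{X^{-|\la|}(1-q^{2\la_3+2}X^{2\la_3+2})}{(1-X^2)(1-qX^2)(1-q^2X^2)}\\
&-\frac{q^{\la_2+\la_3}X^{2-|\la|}}{(1-X^2)^2}
\Big(\frac{qX^{2\la_2}}{1-qX^2}+\frac{X^{2\la_1}}{1-tX^2}\Big).
\end{align*}
In $n$ variables, define polynomials $S^z_\la(a,b)$ by
\begin{equation}\label{gen}
\prod_{j=1}^n\frac{1-zx_j}{(1-ax_j)(1-bx_j)}=\sum_{\la\ge0}S^z_\la(a,b)P_\la(x).
\end{equation}
Put $S_\la=S^0_\la(\alpha_p,\alpha_p^{-1})$. The recursion below is of the same shape as
Katsurada's recursion for the classical Siegel series \cite{Ka1}.

\begin{lemma}
For $\la=(\la_1,\la')$ we have
\begin{equation}\label{rec}
S^z_\la(a,b)=a^{\la_1}\frac{1-z/a}{1-b/a}S^z_{\la'}(ta,b)
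+b^{\la_1}\frac{1-z/b}{1-a/b}S^z_{\la'}(a,tb).
\end{equation}
For $n=3$ and $T$ of type $\la$,
\begin{equation}\label{siegel}
S_\la=t^{\langle\la\rangle}\tilde f^p_T(\alpha_p).
\end{equation}
\end{lemma}

\begin{proof}
Take $a\neq b$ small and nonzero, apply the first formula in \eqref{CT}, and move the
contour of $x_1$ to infinity. The only poles met are $x_1=1/a$ and $x_1=1/b$. At the first,
the factor $\prod_{j>1}(1-ax_j)/(1-tax_j)$ replaces $a$ by $ta$ in the remaining product.
The second is symmetric, and \eqref{rec} follows.

Now take $z=0$, $a=X^{-1}$, $b=X$, and apply \eqref{rec} three times. This gives eight
terms, indexed by words in $a,b$. After division by $t^{\langle\la\rangle}$, the words
$aaa$, $aab$, $aba$, $baa$ give the four terms of $\psi_\la(X)$ in the order written. The
other four give $\psi_\la(X^{-1})$.
\end{proof}

A periodic twist sees only the truncated type $\min(\mu,e)=(\min(\mu_j,e))_j$, where
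$e\ge1$. We therefore sum \eqref{gen} over the $\mu$ with a given truncation. Write $x_I$
for the variables indexed by $I$. Grouping the terms of \eqref{HL}, we get for
$\mu=(\mu',\mu'')$, with $\mu'$ of length $r$,
\begin{equation}\label{split}
v_\mu P_\mu(x)=v_{\mu'}v_{\mu''}\sum_{|I|=r}A_I(x)P_{\mu'}(x_I)P_{\mu''}(x_{I^c}).
\end{equation}
Let $\la=(e,\dots,e,\eta)$, where $e$ occurs $r$ times and the entries of $\eta$ lie in
$[0,e-1]$. Let $\la(j)$ be obtained by lowering the last $j$ entries $e$ to $e-1$. Put
\begin{equation}\label{Q}
\begin{split}
Q_\la(x)=\sum_{|I|=r}&A_I(x)P_\eta(x_{I^c})\prod_{i\notin I}H_p(x_i)\prod_{i\in I}x_i^e\\
&\times\sum_{j=0}^r(-1)^jt^{jr-j(j+1)/2}S_{\la(j)}\,e_j(x_I).
\end{split}
\end{equation}
This is symmetric with at most simple poles along $x_i=x_j$, hence is a polynomial. Its
degree is at most $3e+3$.

\begin{theorem}\label{local}
We have
\begin{equation}\label{trunc}
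\sum_{\min(\mu,e)=\la}S_\mu P_\mu(x)=\frac{Q_\la(x)}{H_p(x_1)H_p(x_2)H_p(x_3)}.
\end{equation}
Moreover, if $r(\mu)$ is the number of zero entries of $\mu$, then for $0\le l\le 3$
\begin{equation}\label{rank}
\sum_{\mu\ge0}\binom{r(\mu)}l_tS_\mu P_\mu(x)
=\sum_{|I|=3-l}A_I(x)\prod_{i\in I}H_p(x_i)^{-1}.
\end{equation}
\end{theorem}

\begin{proof}
Let $a,b$ be indeterminates, and use \eqref{rec} to define $S^z_\beta(a,b)$ for all
$\beta\in\ZZ^r$. Let $\Sigma_i(\beta)$ be the part of $S^0_\beta(a,b)$ coming from the words
with $i$ letters $a$. Then
\[
S^z_\beta(a,b)=\sum_{i=0}^r\Sigma_i(\beta)\prod_{0\le l<i}\Big(1-\frac z{t^la}\Big)
\prod_{0\le l<r-i}\Big(1-\frac z{t^lb}\Big).
\]
So $\beta\mapsto S^z_\beta(a,b)$ lies in the span $V$ of $\Sigma_0,\dots,\Sigma_r$ over
$\CC(a,b)$. Let $\beta(j)=(0,\dots,0,-1,\dots,-1)$, with $j$ entries $-1$. The two
coefficients in \eqref{rec} add up to $1$ if $\la_1=0$, and to $z/(ab)$ if $\la_1=-1$. By
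induction on $r$,
\[
S^z_{\beta(j)}(a,b)=(z/ab)^j\,t^{j(j+1)/2-jr}\qquad(0\le j\le r).
\]
Hence, as $z$ varies, these functions span a space of dimension at least $r+1$, which must be
$V$. It follows that every $\Sigma\in V$ satisfies
\[
\sum_{\beta_1\ge\dots\ge\beta_r\ge0}\Sigma(\beta)P_\beta(x_I)=
\frac{\sum_{j}(-ab)^jt^{jr-j(j+1)/2}\Sigma(\beta(j))e_j(x_I)}
{\prod_{i\in I}(1-ax_i)(1-bx_i)},
\]
since for $\Sigma(\beta)=S_\beta^z(a,b)$ this is \eqref{gen}.

Adding $(e,\dots,e)$ to $\beta$ multiplies each $\Sigma_i$ by a constant. So $r$ applications
of \eqref{rec} show that $\Sigma(\beta)=S^0_{(\beta_1+e,\dots,\beta_r+e,\eta)}(a,b)$ lies in
$V$. For this $\Sigma$ the last identity has polynomial coefficients in $a,b$, and we may put
$a=\alpha_p$, $b=\alpha_p^{-1}$. Now \eqref{trunc} follows from \eqref{split}, in which
$v_\mu=v_{\mu'}v_\eta$.

For \eqref{rank}, apply \eqref{split} with $\mu''=(0,\dots,0)$ of length $l$. Then
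$v_\mu/(v_{\mu'}v_{\mu''})=\binom{r(\mu)}l_t$ and $S_\mu=S_{\mu'}$. Summing over $\mu'$ by
\eqref{gen} gives the formula.
\end{proof}

\section{Proof of Theorems \ref{A}, \ref{B} and \ref{C}, and a rationality result}

\begin{proof}[Proof of Theorems \ref{A} and \ref{C}]
Counting the $\Gamma_N$-orbits in a $\Gamma_1$-orbit, and then using Fourier inversion on
$\M(\ZZ/N\ZZ)/\M'(\ZZ/N\ZZ)=(\ZZ/N\ZZ)^\times$, we get
\[
\sum_{T'\in\Gamma_1T/\Gamma_N}\frac{\Phi(T')}{\epsilon_N(T')}
=\sum_{g\in\Gamma_1/\Gamma_N}\frac{\Phi(gT)}{\epsilon_1(T)}
=\frac{[\Gamma_1:\Gamma_N]}{\epsilon_1(T)}\sum_{\omega\bmod N}\prod_{p|N}\Phi_{p,\omega}(T).
\]
If $T>0$ has types $\bla$, then $\det T=\prod_pp^{|\la_p|}$ and
\[
\Phi_{p,\omega}(T)=\omega_p(p^{-|\la_p|}\det T)\Phi_{p,\omega}(p^{\la_p}).
\]
This depends only on $\bla$, and so does $a_{F_f}(T)$. Hence $u$ enters $K(s,F_f,\Phi,u)$
only through the $m_u(1_\bla)$, and Theorem \ref{mass} gives Theorem \ref{A}(1).

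Let $m(u)\neq0$. By Theorem \ref{mass} and \eqref{siegel},
\begin{equation}\label{term}
m_u(1_\bla)a_{F_f}(T)(\det T)^{-s}=m(u)\prod_pS_{\la_p}P_{\la_p}(p^{-w}\sigma_p).
\end{equation}
Multiply by $\chi(\det T)$ and sum by \eqref{gen}. With Theorem \ref{auto}, this proves Theorem
\ref{A}(2). Part (3) is Proposition \ref{exist}. In the same way \eqref{term} gives
\[
\frac{K(s,F_f,\Phi,u)}{m(u)[\Gamma_1:\Gamma_N]}=\sum_{\omega\bmod N}
L(w,\pi_f\times\sigma,\omega)\prod_{p|N}\sum_{\mu\ge0}\Phi_{p,\omega}(p^\mu)S_\mu P_\mu(X_p).
\]
Suppose $\omega_p\ne1$. If $\mu_1\ge e$, the elements of $\mathbf H(\QQ_p)\cap\K$ with
$\xi_2=\xi_3=1$ fix $p^\mu$ mod $p^e$, and their multipliers exhaust $\ZZ_p^\times$. So
$\Phi_{p,\omega}(p^\mu)=0$, and the sum over $\mu$ is $E_p(\omega)$. Suppose $\omega_p=1$. Then
$X_p=\omega^*(p)p^{-w}\sigma_p$, and $\Phi_{p,\omega}(p^\mu)$ depends only on $\min(\mu,e)$. By
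\eqref{trunc}, the sum is $E_p(\omega)$ times the $p$-factor of
$L(w,\pi_f\times\sigma,\omega^*)$. This proves Theorem \ref{C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The function $\chi\circ\Tr$ has period $N_0$. Passing from level $N_0$ to level $N$ multiplies
both sides by $(N/N_0)^{78}$, so we may assume $N=N_0$. Then each $\chi_p$ is primitive mod $p^e$
or principal mod $p$. Scalar elements of $\K$ show that $\Phi_{p,\omega}=0$ unless
$\omega_p^3=\chi_p$. For such $\omega_p$, by \eqref{index}, we must prove
\begin{equation}\label{goal}
p^{14e}(1-p^{-5})(1-p^{-9})E_p(\omega)=C_p(\omega).
\end{equation}
Since $\Tr(gT)=(g^*1_3,T)$, the number $\Phi_{p,\omega}(T)$ is the mean of
$\bar\omega_p(\det S)\chi_p((S,T))$ over the $S$ mod $p^e$ with unit determinant. There are
$n_p=p^{27e}(1-p^{-1})(1-p^{-5})(1-p^{-9})$ such $S$.

If $\chi_p$ is primitive, insert
$\chi_p(y)=W(\bar\chi_p)^{-1}\sum_a\bar\chi_p(a)\mathbf e(ay/p^e)$. This gives
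\[
\Phi_{p,\omega}(T)=\frac{p^e(1-p^{-1})}{n_pW(\bar\chi_p)}G(\bar\omega_p,T).
\]
Here $\omega_p$ is primitive. By Lemma \ref{gauss}(1) only $\mu=0$ contributes, and \eqref{goal}
follows.

If $\chi_p$ is principal, insert $\chi_p(y)=1-p^{-1}\sum_{a\bmod p}\mathbf e(ay/p)$. For
$\omega_p\ne1$ we get $\Phi_{p,\omega}(T)=-(1-p^{-1})G(\bar\omega_p,T)/n_p$, and \eqref{goal}
follows as before. For $\omega_p=1$, Lemma \ref{gauss}(2) gives
$\Phi_{p,\omega}(p^\mu)=(1-p^{-1})(1-\beta_{r(\mu)})$. For $0\le r\le3$ one checks that
\[
1-\beta_r=-\sum_{l=1}^3\binom rl_tp^{9l}t^{l(l-1)}\beta_l.
\]
So by \eqref{rank} the left side of \eqref{goal} is
\[
\sum_{l=1}^3p^{9l-1}t^{l(l-1)}\frac{\beta_l}{\beta_3}
\sum_{|I|=3-l}A_I(\sigma_p)\prod_{j\notin I}H_p(\omega^*(p)\sigma_{p,j}p^{-w}).
\]
The three coefficients are $\gamma_2,\gamma_1,\gamma_0$, which proves \eqref{goal}. Finally, for
primitive $\chi=\omega^3$ the Chinese remainder theorem gives
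$\prod_pW(\bar\omega_p)^3/W(\bar\chi_p)=W(\bar\omega)^3/W(\bar\chi)$.
\end{proof}

\begin{remark}
For $u=1$ we have
\[
L(w,\pi_f\times\sigma,\omega)=L(s,f,\omega)L(s-4,f,\omega)L(s-8,f,\omega),
\]
with the unnormalized $L$-function of $f$. So we recover \cite[Theorems 1.1 and 1.2]{KK}, with two
adjustments to the statement of the latter in the arXiv version. The $L$-functions there should
carry the conjugate character, as they do in the last theorem of Section 4 of that paper. Also, the
condition involving a single cube root of unity mod $N$ should be read as saying that $\chi$ is a
cube; the two conditions differ for $N=91$.
\end{remark}

By Shimura \cite{Sh}, there are periods $\Omega_f^{\pm}$ such that
$L(n,f,\omega)\in\pi^n\Omega_f^{\pm}\,\overline\QQ$ for $0<n<2k-8$, the sign being that of
$(-1)^n\omega(-1)$.

\begin{theorem}\label{rat}
Let $\Phi:\J(\ZZ/N\ZZ)\to\overline\QQ$ satisfy $\Phi(-T)=\varepsilon\Phi(T)$ with
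$\varepsilon=\pm1$. For every integer $n$ with $9\le n\le2k-9$,
\[
K(n,F_f,\Phi,1)\in\pi^{3n-12}(\Omega_f^{\pm})^3\,\overline\QQ,
\]
the sign being that of $(-1)^n\varepsilon$.
\end{theorem}

\begin{proof}
By linearity we may assume $\Phi=\prod\Phi_p$ with each $\Phi_p$ algebraic and either even or odd.
Since $\nu(-1)=-1$, only the $\omega$ with $\omega(-1)=\varepsilon$ contribute in Theorem \ref{C}.
The numbers $m(1)$ and $E_p(\omega)$ at $s=n$ are algebraic, and Shimura's theorem applies at $n$,
$n-4$ and $n-8$.
\end{proof}

\end{document}
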